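# Uniform Convergence of Two Point Padé Approximants Between Weak and Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak and strong coupling series can be joined by rational functions that converge uniformly in the coupling, for observables that have a determinate Stieltjes series in $g^2$ and grow like $g$. Either series may diverge. A simple damping of the two point Padé approximant removes all poles from the physical axis. It gives relative error $e^{-\mathrm{const}\sqrt N}$ from $N$ loops in the situation typical of planar gauge theory, and no method can improve this rate. We also bound the error of the undamped approximants outside small exceptional sets, and show that such sets are unavoidable.

## 1 Introduction

Duality often supplies expansions of one observable at both ends of the coupling axis. Following Sen's interpolation of a string mass formula [1], Banks and Torres [2] proposed joining the two series by a two point Padé approximant. They argued that matching at infinite coupling extends the usual convergence theorems to the whole positive axis, and tested the idea at low order. They gave no proof or error bound. Later work enlarged the family of interpolants [3], and gave numerical and heuristic evidence of uniform convergence in $\phi^4$ theory [4].

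The standard theorems do not cover the gauge theory examples. The strong Stieltjes theory [5] needs both series to be in the same Stieltjes variable, whereas here one is in $g^2$ and the other in $1/g$. The theorems of [6] need analyticity at both points. Haensch [7] recently proved that several observables of planar $\mathcal N=4$ super Yang-Mills theory are Stieltjes functions of $g^2$, so their one point Padé approximants converge. But those approximants behave as $g^0$ or $g^2$ at strong coupling, so their relative error is never uniformly small.

In this paper we prove uniform convergence for this class. With $N$ weak and $L$ strong coupling coefficients, the results are as follows.

- An explicit damped approximant has no poles for $g>0$, and its relative error is at most $(CL/\nu)^L$ at every coupling. Here $C$ is a numerical constant and $\nu\to\infty$ with $N$ (Theorem 1).
- For a convergent weak series and a factorially divergent strong series, this gives error $e^{-\mathrm{const}\sqrt N}$. The rate is optimal up to the constant.
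- The original approximants of [2] obey a similar bound, with exponent $\lceil L/2\rceil$, outside a small fraction of each interval $[g,2g]$ (Theorem 2). Without this exception, uniform convergence is false.

The construction terminates a continued fraction with a model of its tail. That idea is old; for recent versions see [8], where Druskin and Zimmerling use the Krein-Nudelman termination, which has the form of our case $L=1$. The proof uses Weyl's discs, and compares solutions of a recurrence in the spirit of [9]. The new step is Lemma 1, which bounds the strong coupling coefficients of the tail using information on the positive axis alone.

After the general theory we treat the cusp anomalous dimension, the circular Wilson loop, the octagon anomalous dimension and the Hubbard chain. The two longer proofs are in the appendix.

## 2 Review of the Two Point Padé Method

We consider observables of the form

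$$\mathcal O(g)=g^2\int_0^\infty\frac{d\mu(t)}{1+tg^2},\qquad \lim_{g\to\infty}\frac{\mathcal O(g)}{g}=b\in(0,\infty), \tag{2.1}$$

where $\mu$ is a positive measure with finite moments. Put $p=1/g$, and assume an asymptotic expansion on the positive axis:

$$F(p)\equiv\frac{\mathcal O(g)}{bg}=\frac1b\int\frac{p\,d\mu(t)}{p^2+t}\sim1+f_1p+f_2p^2+\cdots\qquad(p\to0^+). \tag{2.2}$$

For complex $p=x+iy$ with $x>0$, we have $\operatorname{Re}F>0$. For $p>0$, $pF$ increases and $F/p$ decreases.

Stieltjes' theory [10] provides numbers $c_k>0$ and functions $F_k$, with integral representations of the same kind, such that

$$F_0=F,\qquad F_{k-1}=\frac1{c_kp+F_k}. \tag{2.3}$$

The numbers $c_1,\dots,c_N$ are fixed by $b$ and the first $N$ loop orders, $g^2,\dots,g^{2N}$. Define

$$\ell=\ell_N=\sum_{k=1}^Nc_k,\qquad \gamma=\gamma_N=\min_{k<N}\sqrt{c_kc_{k+1}},$$

so that $\ell_N\ge(N-1)\gamma_N$. The weak coupling series determines $\mu$ if and only if $\ell_N\to\infty$. If that series converges for $|g|<g_*$, then $\gamma_N\ge g_*$.

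Write $T[\tau]$ for the $N$ level continued fraction with $F_N$ replaced by $\tau$. Thus $T[\tau]=u_1/u_0$, where $(u_N,u_{N+1})=(1,\tau)$ and

$$u_{k-1}=c_kp\,u_k+u_{k+1},\qquad 1\le k\le N. \tag{2.4}$$

Set $\|u\|^2=\sum_{k=1}^Nc_k|u_k|^2$. Any solutions $u,v$ of (2.4) satisfy the telescoping identities

$$u_0v_1-u_1v_0=(-1)^N(u_Nv_{N+1}-u_{N+1}v_N), \tag{2.5}$$

$$E[u]\equiv\operatorname{Re}(u_N\bar u_{N+1})=\operatorname{Re}(u_0\bar u_1)-x\|u\|^2. \tag{2.6}$$

We will use three more elementary facts.

- The quantity $\max(|u_k|,|u_{k+1}|)$ changes by at most a factor $\prod(1+c_k|p|)\le e^{\ell|p|}$ along the chain.
- We have $u_0=\alpha u_N+\beta u_{N+1}$, where $\alpha,\beta$ are polynomials in $p$ of degrees $N,N-1$ with nonnegative coefficients. Their sum $Z=\alpha+\beta$ has $Z(0)=1$ and $Z'(0)\le\ell$.
- The solution starting from $(u_0,u_1)=(1,F)$ is $\psi_k=F_0\cdots F_{k-1}$. For $p>0$ it obeys $0<\psi_{k+1}\le\psi_{k-1}$, and hence $\psi_k\le1+F$.

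### The ordinary approximant

Let $d=\lfloor L/2\rfloor$, $m=\lceil L/2\rceil$ and $n=N+d$. The two point Padé approximant is $R_{N,L}=P/Q$, where $\deg P<n$, $\deg Q\le n$, $(P,Q)\ne0$ and

$$QF-P=o(p^{L-1})\quad(p\to0),\qquad QF-P=O(p^{L-n-1})\quad(p\to\infty). \tag{2.7}$$

The ratio is unique: for two solutions, the polynomial $P_1Q_2-P_2Q_1$ is $o(p^{L-1})$ at zero and $O(p^{L-1})$ at infinity. In the notation of [2], $bgR_{N,L}$ is $G_{n+1,n}$.

The recursion (2.3) turns $f_1,\dots,f_{L-1}$ into the coefficients $\phi_1,\dots,\phi_{L-1}$ of $F_N\sim1+\sum\phi_jp^j$. Choose real polynomials $A$ and $B\neq0$ with $\deg A<m$, $\deg B\le d$ and $BF_N-A=o(p^{L-1})$. Then

$$R_{N,L}=T[A/B],\qquad Q=\alpha B+\beta A. \tag{2.8}$$

Indeed, let $(Q,P)=(u_0,u_1)$ for the solution ending in $(B,A)$. By (2.5), $QF-P=\pm\psi_N(BF_N-A)$. Since $\psi_N=O(p^{-N})$ at infinity, (2.7) follows.

### The damped approximant

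From the same data define

$$D_{N,L}=T[\tau],\qquad \tau(p)=1+\frac{\sum_{j=1}^{L-1}\phi_jp^j}{1+(\theta p)^{L-1}},\qquad \theta=3\max_{1\le j<L}|\phi_j|^{1/j}, \tag{2.9}$$

with $\tau=1$ for $L=1$. For $p\ge0$ the $j$th term of $\tau-1$ is at most $3^{-j}$ in size, so $\frac12\le\tau\le\frac32$.

Hence $D_{N,L}$ has no poles on the positive axis. It has degree at most $N+L-1$ and no adjustable parameter. By (2.5), $D_{N,L}-F$ is $o(p^{L-1})$ at zero and $O(p^{-2N})$ at infinity, so it reproduces all the input coefficients.

## 3 Convergence Uniform in the Coupling

Call $\delta>0$ *admissible* if some partial sum $\Phi$ of (2.2), with at least $L$ terms, satisfies

$$|\Phi-1|\le\tfrac12\ \text{ for }|p|\le\delta,\qquad |F-\Phi|\le e^{-\ell_N\delta}\ \text{ for }0<p\le\delta. \tag{3.1}$$

For an admissible $\delta$ put

$$\nu=\ell_N\delta,\qquad \nu'=(N-1)\gamma_N\delta\le\nu .$$

The letter $C$ denotes numerical constants, independent of the observable, $N$ and $L$.

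**Theorem 1.** *There is a constant $C$ such that, whenever $\nu\ge CL$,*

$$\sup_{0<p<\infty}\left|\frac{D_{N,L}}{F}-1\right|\le\left(\frac{CL}{\nu}\right)^{L}.$$

**Theorem 2.** *For each $\eta\in(0,1)$ there is a constant $C_\eta$ such that, whenever $\nu'\ge C_\eta L$,*

$$\left|\frac{R_{N,L}}{F}-1\right|\le\left(\frac{C_\eta L}{\nu'}\right)^{\lceil L/2\rceil}$$

*on every interval $[p,2p]\subset(0,\infty)$, outside a subset of relative length at most $\eta$.*

Both rest on the following lemma. Let $\chi$ be the solution of (2.4) starting from $(1,\Phi)$, and put $\Phi_k=\chi_{k+1}/\chi_k$. These functions obey (2.3), so $\Phi_N$ has the same first $L$ coefficients as $F_N$.

**Lemma 1.** *There is a numerical constant $\epsilon\in(0,1)$ such that, if $\nu\ge C$, all of $\Phi_0,\dots,\Phi_N$ are analytic with positive real part in the disc $|p|\le r\equiv\epsilon\delta$.*

Lemma 1 and Theorem 2 are proved in the appendix.

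### 3.1 Proof of Theorem 1

Rescale $p$ so that $r=1$. Then $\ell=\epsilon\nu$ is large. By (3.1) and the monotonicity of $pF$ and $F/p$,

$$\frac1{4(1+p)}\le F\le2(1+p)\qquad(p>0). \tag{3.2}$$

Since $\Phi_k(0)=1$, Lemma 1 and Carathéodory's inequality show that every Taylor coefficient of $\Phi_k$ is at most 2 in size. In particular $c_k=-\Phi_k'(0)-\Phi_{k-1}'(0)\le4$.

**Lemma 2.** *If $1/(4+4p)\le\tau\le4$, then*

$$|T[\tau]-\Phi|\le15\,e^{-\ell p/5}\,|\tau-\Phi_N|\qquad(0<p\le\tfrac12), \tag{3.3}$$

$$|T[\tau]/F-1|\le Ce^{-\ell/10}\qquad(p\ge\tfrac12). \tag{3.4}$$

*Proof.* For $0<p\le\frac12$, Harnack's inequality gives $\frac13\le\Phi_k\le3$. Therefore

$$\chi_{k-1}+\chi_k\ge(1+c_kp/4)(\chi_k+\chi_{k+1})\ge e^{c_kp/5}(\chi_k+\chi_{k+1}),$$

and $\chi_N+\chi_{N+1}\le\frac52e^{-\ell p/5}$. By (2.5),

$$|T[\tau]-\Phi|=\frac{\chi_N|\tau-\Phi_N|}{\alpha+\beta\tau}.$$

The denominator is at least $Z/(4+4p)\ge\frac16$, which proves (3.3).

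From $1=\alpha\chi_N+\beta\chi_{N+1}$ we also get $Z(\frac12)\ge\frac25e^{\ell/10}$. Since $Z$ has nonnegative coefficients, for $p\ge\frac12$ and large $\ell$,

$$Z(p)\ge4p^2\left(Z(\tfrac12)-1-\tfrac\ell2\right)\ge p^2e^{\ell/10}.$$

Now (2.5) gives

$$|T[\tau]-F|=\frac{|\psi_{N+1}-\tau\psi_N|}{\alpha+\beta\tau}\le\frac{16(1+p)(1+F)}{Z},$$

and (3.4) follows from (3.2). ∎

For the tail (2.9) we have $\theta\le6$. So for $p\le\frac12$,

$$|\tau-\Phi_N|\le4p^L+4p(6p)^{L-1}\le2(6p)^L. \tag{3.5}$$

Insert this in (3.3) and use $p^Le^{-\ell p/5}\le(5L/\ell)^L$. The remaining errors are $|F-\Phi|\le e^{-\nu}$ and (3.4), and each is at most $C(10L/\ell)^L$. This proves Theorem 1. ∎

### 3.2 Rates

**Corollary.** *Suppose $\ell_N\to\infty$.*

*(a) $D_{N,L}/F\to1$ uniformly on $(0,\infty)$ as $N\to\infty$, however $L\ge1$ varies with $N$.*

*(b) Suppose that for some $a>0$ and $\sigma\ge0$,*

$$\Big|F(p)-\sum_{j<n}f_jp^j\Big|\le(an^\sigma p)^n\qquad(n\ge1,\ 0<p\le1/a), \tag{3.6}$$

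*where $f_0=1$. Then one may take $\nu\asymp\ell_N^{1/(1+\sigma)}$. The uniform relative error of $D_{N,L}$ is $O(\nu^{-L})$ for fixed $L$, and at most $e^{-L}$ for $L=\lfloor\nu/(eC)\rfloor$.*

*Proof.* (a) Fix $n$ and a large $\nu$, and let $\Phi$ have $n$ terms. For large $N$, $\delta=\nu/\ell_N$ satisfies (3.1). In units $r=1$, the terms $j<n$ of (2.9) are at most $2p^j$, and the others are at most $3^{-j}$. So $|\tau-\Phi_N|\le8p+2\cdot3^{-n}$ for $p\le\frac12$. By Lemma 2 the error is at most $C(\nu^{-1}+3^{-n})$ for every $L$. This can be made arbitrarily small.

(b) Take $n=\lceil(\ell_N/a)^{1/(1+\sigma)}\rceil$ terms and $\delta=1/(3an^\sigma)$. Since (3.6) implies $|f_j|\le(aj^\sigma)^j$, we have $|\Phi-1|\le\sum_{j\geq1}3^{-j}=\frac12$. Also $|F-\Phi|\le3^{-n}$, while $\nu\le n/3$ and $\nu\sim n/3$. So $\delta$ is admissible. ∎

Planar gauge theory typically has $g_*>0$ and $\sigma=1$. Then $\ell_N\ge(N-1)g_*$, and the error is at most $e^{-\mathrm{const}\sqrt N}$.

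**This rate is optimal for the class.** With $s=\sqrt{1+g^2}$, consider

$$\mathcal O^\pm=\frac{g^2}{s}\left[1\pm\left(\frac{s-1}{s+1}\right)^Ne^{-s}\right].$$

As functions of $g^2$, the ratios $\mathcal O^\pm/g^2$ are analytic off $(-\infty,-1]$ and bounded by $2/|s|$. On the cut $s$ is imaginary and the bracket has nonnegative real part. Cauchy's formula therefore gives (2.1), with $g_*=1$. Since $e^{-1/p}\le(np)^n$, both functions satisfy (3.6) with $\sigma=1$ and with $a$ independent of $N$.

The two functions share $N$ loop orders and their entire strong coupling series. Yet at $g=\sqrt{2N}$ their relative difference exceeds $e^{-2\sqrt{2N}-1}$. No procedure using these data can approximate both much better than that.

**When Theorem 2 gives the same rate.** We need $\nu'\asymp\nu$, which holds if $g_*>0$ and $\ell_N=O(N)$. Write $F=\int d\rho(y)/(p-iy)$ with $\rho$ even. Then

$$d\rho\ge\mathrm{const}\cdot dy\ \text{ near }y=0\quad\Longrightarrow\quad\ell_N=O(N). \tag{3.7}$$

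To see this, note that the orthonormal polynomials of $\rho$ have squared values $c_1,0,c_3,0,\dots$ at $y=0$. So $c_1+c_3+\cdots$ is the maximum of $|P(0)|^2/\int|P|^2d\rho$ over $\deg P<N$. Comparison with Legendre polynomials on a small interval shows that it is $O(N)$. Finally, $c_1-c_2+\cdots=\pm\Phi_N'(0)-\Phi'(0)$. By Lemma 1 this is at most $4/r\le\ell_N/2$ in size once $\nu$ is large.

### 3.3 Spurious poles

For $L=1$ the two approximants coincide. For $L=2$ the Padé tail is $1/(1-\kappa_Np)$, where

$$\kappa_0=f_1,\qquad\kappa_k=-\kappa_{k-1}-c_k. \tag{3.8}$$

If $\kappa_N\le0$, then $R_{N,2}$ has no positive pole, and Lemma 2 gives uniform relative error $C/\nu^2$. Since $\kappa_N+\kappa_{N-1}<0$, *this holds for at least one of any two consecutive orders.*

The other orders can fail. Take $c_k$ periodic, with values $1,4,1$. Solving (2.3) gives

$$F=\sqrt{1+w^2}-w,\qquad w=\frac{2p^3-p}{4p^2+1}.$$

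This function is of the form (2.2), is analytic on $[0,\infty]$, and has convergent series at both ends. When $3$ divides $N$ we have $\kappa_N=1$ and $Q=\alpha(1-p)+\beta$. Then $Q(1)>0$, while $Q(2)<0$ because $\alpha\ge p\beta$. The recurrence is invertible, so $P$ and $Q$ have no common zero.

Thus infinitely many $R_{N,2}$ have a pole in $1<p<2$. The exceptional set in Theorem 2 cannot be dropped.

## 4 The Planar Cusp Anomalous Dimension in $\mathcal N=4$ Super Yang-Mills Theory

The expansions [11] used in [2] give $b=2$, $f_1=-3\ln2/(4\pi)$ and

$$c_1=\frac12,\qquad c_2=\frac6{\pi^2},\qquad c_3=\frac5{12},\qquad \frac1{c_4}=\frac{31\pi^2}{189}+\frac{25\zeta(3)^2}{\pi^4}.$$

From (3.8), $\kappa_4\simeq-0.3593$. The approximant $G_{6,5}$ of [2] is $2gR_{4,2}$. As a check, our denominator begins $1+g/|\kappa_4|\simeq1+2.783g$, in agreement with theirs.

For this observable, [7] supports (2.1) by tests through 100 loops, and we take it as a hypothesis. Given (2.1) and the strong coupling expansion of [11], the damped approximants converge uniformly in relative error. So do the $R_{N,2}$ with $\kappa_N\le0$, a sequence that includes $G_{6,5}$.

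The remaining examples need no unproved hypothesis.

## 5 The $\mathcal N=4$ Super Yang-Mills Circular Wilson Loop

With $g=\sqrt\lambda$, the planar loop is $W=2I_1(g)/g$ [12]. Take

$$F=\partial_g\ln W=\frac{I_2(g)}{I_1(g)}=\sum_k\frac{2g}{g^2+j_{1,k}^2},$$

where $j_{1,k}$ are the positive zeros of $J_1$. Then $gF$ is $4\pi^2$ times the Bremsstrahlung function and has the form (2.1), as noted in [7].

The Bessel recurrence gives $F_k=I_{k+2}/I_{k+1}$ and $c_k=2(k+1)$, so $\ell_N=N(N+3)$. The large argument expansions of $I_1$ and $I_2$ have factorial remainder bounds in a sector, and such bounds survive division. Thus (3.6) holds with $\sigma=1$, and $\nu\asymp N$. With $L$ a small multiple of $N$, the damped approximants converge *geometrically*, uniformly in $\lambda$. (For this particular ratio, Perron's classical continued fraction [13] is an alternative.)

The same rate holds for the loop itself:

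$$\sup_{g>0}\left|\frac1{W(g)}\exp\int_0^gD_{N,L}(1/g')\,dg'-1\right|\le e^{-\mathrm{const}\cdot N}\qquad(N\text{ large}).$$

It suffices to bound $\int_0^\infty|D_{N,L}-F|\,dp/p^2$. Here $r\asymp1/N$. For $p\ge r/2$, use (3.4) and $F\le1$. For $p\le r/2$, use (3.3), (3.5) and $|F-\Phi|\le(p/3\delta)^n$. Each contribution is $O(Ne^{-\mathrm{const}\cdot N})$.

## 6 The Octagon Anomalous Dimension

Up to normalization this observable is $\ln\cosh g$, with $g=\sqrt\lambda/2$. The product formula for $\cosh$ gives (2.1) with $g_*=\pi/2$ [7]. Explicitly,

$$F=1-p\ln2+p\ln(1+e^{-2/p}),\qquad \frac{d\rho}{dy}=|y|\left\lfloor\frac1{\pi|y|}+\frac12\right\rfloor .$$

The first formula gives (3.6) with $\sigma=1$. The density tends to $1/\pi$ at $y=0$, so (3.7) applies and $\nu\asymp\nu'\asymp\sqrt N$.

With $L$ a small multiple of $\sqrt N$, both approximants have error $e^{-\mathrm{const}\sqrt N}$. For the damped one this holds everywhere, and for the ordinary one it holds outside the exceptional set.

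## 7 The Hubbard Chain and Zero Dimensional $\phi^4$ Theory

The Hubbard model was suggested as an application in [2]. The Lieb-Wu energy per site of the half filled chain, with unit hopping, is [14]

$$e(U)=-4\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega(1+e^{\omega U/2})}\,d\omega .$$

Its singularities and small $U$ series were studied in [15]. We take $p=U$ and $F=-\pi e/4$, so the hopping expansion plays the role of the loop expansion.

Write $J_0(\omega)^2=\int_0^2v(s)\cos\omega s\,ds$, where $v$ is the probability density of $|\cos\vartheta_1+\cos\vartheta_2|$ for independent uniform angles. Use $J_0J_1=-\frac12(J_0^2)'$ and expand the Fermi factor:

$$-e=2\int_0^2s\,v(s)\sum_{n\ge1}(-1)^{n-1}\arctan\frac{2s}{nU}\,ds=\int_0^4\frac{U\,w(y)\,dy}{U^2+y^2},$$

$$w(y)=2\int_0^2s\,v(s)\,\mathbf 1\big[\lfloor2s/y\rfloor\text{ is odd}\big]\,ds\ \ge0 .$$

This is (2.2) with $g_*=\frac14$. By the Riemann-Lebesgue lemma, $w(y)\to\int sv\,ds=8/\pi^2$ as $y\to0$, so (3.7) applies.

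The partial fraction expansion of the Fermi factor gives instead

$$e=-\frac4\pi+\frac8\pi\sum_{j=1,3,\dots}\frac1j\int_0^\infty e^{-2\pi js/U}k(s)\,ds,\qquad k(s)=\int_0^\infty J_0J_1\cos\omega s\,d\omega .$$

The function $k$ is square integrable, and equals $\frac12-\frac s4\,{}_2F_1(\frac12,\frac12;1;\frac{s^2}4)$ for $0\le s<2$. For $U\le1$, subtracting $n$ Taylor terms of $k$ leaves at most $C^{n+1}n!\,(U/j)^{n+1}$ in the $j$th integral. Summing over $j$ gives (3.6) with $\sigma=1$. The conclusions of Section 6 therefore hold for $e(U)$ on all of $0<U<\infty$.

A divergent weak coupling series is also allowed. For the weight $e^{-\phi^2/2-g^2\phi^4/4}$, the Schwinger-Dyson equations give the Stieltjes fraction

$$\langle\phi^2\rangle=1/(1+3g^2/(1+5g^2/(1+\cdots))).$$

For $\mathcal O=g^2\langle\phi^2\rangle$ we thus have $c_kc_{k+1}=1/(2k+1)$, so $c_k\asymp k^{-1/2}$. Rescaling $\phi$ shows that $F$ is analytic at $p=0$, so $\sigma=0$. Again $\nu\asymp\nu'\asymp\sqrt N$, and both theorems apply to this test case of [4].

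## 8 Conclusion

For observables of the form (2.1) whose weak coupling series determines $\mu$, the proposal of [2] becomes a uniformly convergent method once the tail is damped. The rate is governed by $\ell_N$, which is computed from the input coefficients, and by the remainders of the strong coupling series.

We have not optimized the constants, so the bounds establish rates and are not practical error bars at low order. Theorem 2 does not treat $L\gg\nu'$. The application to the cusp is conditional. The spinor mass, the thermal free energy and the approximant to $W$ in the variable $\lambda^{1/4}$, all considered in [2], are not covered.

## Appendix A: Longer Proofs

### A.1 Proof of Lemma 1

Let $K\ge6$ be a numerical constant, fixed in Step 3. Rescale $p$ so that $\delta=128K$, and put $M=64\ell$. Then $\nu=2KM$, and we may assume $M$ large.

We show that $E[\chi]>0$ for $|p|\le\frac14$. This is enough, because $\operatorname{Re}(\chi_k\bar\chi_{k+1})$ is monotone in $k$ by (2.4), and is positive at $k=0$. The lemma then follows with $\epsilon=1/(512K)$.

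**Step 1: leaving the real axis.** In the quarter disc $|p|<\delta$, $0<\arg p<\frac\pi2$, the function $h=(F-\Phi)/(F+1)$ has $|h|\le2$. On the real side $|h|\le e^{-\nu}$.

The bounded harmonic function $\omega=1-\frac2\pi\arg p-x/\delta$ is at most 1 on the real side and at most 0 on the other two sides. The maximum principle gives $|h|\le2e^{-\nu\omega}$. For $|p|\le1$ we have $\omega\ge x/2$. Using $F-\Phi=h(1+\Phi)/(1-h)$ and reflection in the real axis,

$$|F-\Phi|\le6e^{-KMx}\qquad(|p|\le1,\ KMx\ge6). \tag{A.1}$$

In this region $x\|\psi\|^2\le\operatorname{Re}F\le2$, by (2.6) and $E[\psi]=|\psi_N|^2\operatorname{Re}F_N>0$.

The sequence $\chi^*_k=(-1)^k\chi_k(-p)$ solves (2.4) at $p$. It starts from $(1,-\Phi(-p))$ and has norm $\|\chi(-\bar p)\|$. Comparing initial data,

$$\chi-\psi=\frac{\Phi(p)-F(p)}{F(p)+\Phi(-p)}\,(\psi-\chi^*).$$

The denominator has real part at least $\frac12$. So in the region of (A.1),

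$$\|\chi-\psi\|\le12e^{-KMx}\left(\sqrt{2/x}+\|\chi(-\bar p)\|\right). \tag{A.2}$$

**Step 2: an upper bound on $\|\chi\|$.** Fix $|y_0|\le\frac12$ and define the harmonic functions

$$w_\pm=\pm x-x^2+(y-y_0)^2.$$

On the circle $|p-iy_0|=\frac14$ we have $w_\pm\ge\frac1{16}$ wherever $\pm x\ge0$.

Let $S$ be the maximum of $\|\chi\|e^{-Mw_-}$ on the part of the enclosed disc with $x\le1/M$. The logarithm of this function is subharmonic, so the maximum lies on the boundary.

- On the arc, $\|\chi\|\le2\sqrt\ell\,e^\ell$ and $Mw_-\ge4\ell-2$. The value is at most $C\sqrt M$.
- On the chord $x=1/M$, we have $Mw_-(p)\ge-2$ and $Mw_-(-\bar p)=Mw_-(p)+2$. By (A.2), the value is at most $C\sqrt M+12e^{2-K}S\le C\sqrt M+S/2$.

Hence $S\le C\sqrt M$. Evaluating at $y=y_0$,

$$\|\chi\|^2\le C_1Me^{-2Mx}\qquad(-\tfrac14\le x\le1/M,\ |y|\le\tfrac12), \tag{A.3}$$

where $C_1\ge1$ does not depend on $K$.

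**Step 3: comparing $E[\chi]$ with $E[\psi]$.** Put $x_1=1/(4C_1M)$ and let $|y|\le\frac12$. By (2.6) and (A.3),

$$E[\chi]\ge\tfrac14\qquad(-\tfrac14\le x\le x_1). \tag{A.4}$$

Take $K\ge24C_1$, so that (A.1) applies for $x_1\le x\le\frac14$. There (A.2) and (A.3) give $\sqrt x\,\|\chi-\psi\|\le Ce^{-(K-2)Mx}$. Then (2.6) gives $|E[\chi]-E[\psi]|\le Ce^{-(K-2)Mx}$, with $C$ independent of $K$. Since $Mx\ge1/(4C_1)$, we can fix $K$ so large that

$$|E[\chi]-E[\psi]|\le\tfrac1{16}e^{-Mx}\qquad(x_1\le x\le\tfrac14). \tag{A.5}$$

In particular $E[\psi]\ge\frac18$ on the segment $x=x_1$.

**Step 4: a lower bound on $E[\psi]$.** Let $\Delta$ be hyperbolic distance in the right half plane, so that $\cosh\Delta(z,z')=1+|z-z'|^2/(2\operatorname{Re}z\operatorname{Re}z')$. Then

$$E[\psi]=\frac{|\psi_N|^2+|\psi_{N+1}|^2}{2\cosh\Delta(F_N,1)}.$$

At $p=x_1$ the numerator is at most $C$ and $E[\psi]\ge\frac18$. Hence $\Delta(F_N(x_1),1)\le C$. The Schwarz-Pick lemma then gives $\cosh\Delta(F_N(p),1)\le CM^2$ for $|p|\le1$, $x\ge x_1$. The numerator is at least $e^{-2\ell}=e^{-M/32}$ there, so $E[\psi]\ge e^{-M/16}$ for large $M$.

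Now $\ln E[\psi]=2\ln|\psi_N|+\ln\operatorname{Re}F_N$ is superharmonic. Take $|y_0|\le\frac14$ and consider the region $|p-iy_0|\le\frac14$, $x\ge x_1$. We have shown that $\ln E[\psi]+Mw_+\ge\ln\frac18$ on both its arc and its chord, so the same holds inside. At $y=y_0$ this gives $E[\psi]\ge\frac18e^{-Mx}$.

By (A.5), $E[\chi]>0$ for $x_1\le x\le\frac14$ and $|y|\le\frac14$. Together with (A.4), this proves the lemma. ∎

### A.2 Proof of Theorem 2

Use units $r=1$, so that $\gamma\le4$. Constants may now depend on $\eta$. Write $\langle\cdot\rangle_p$ for the mean over $[p,2p]$.

**Small $p$.** Let $B^\#(p)=\sum|B_j|p^j$. The series $B\Phi_N-A$ consists of the terms of $B\Phi_N$ of order at least $L$. Hence

$$|B\Phi_N-A|\le4p^mB^\#(p)\qquad(0<p\le\tfrac12).$$

In terms of the zeros $z$ of $B$, we have $1\le B^\#/|B|\le\prod_z(p+|z|)/|p-z|$. Thus $\langle\ln(B^\#/|B|)\rangle_p\le Cd$. By Markov's inequality, outside a fraction $\eta$ of each interval $[p,2p]\subset(0,\frac12]$,

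$$B^\#\le C^d|B|,\qquad|A/B-\Phi_N|\le4(Cp)^m. \tag{A.6}$$

Fix $p_0=p_0(\eta)\le\frac14$ so small that (A.6) forces $\frac12\le A/B\le2$ on $(0,2p_0]$. Lemma 2 then proves the theorem for intervals starting at $p\le p_0$, exactly as in Section 3.1.

**Reduction for $p\ge p_0$.** Pick $p'\in[p_0/2,p_0]$ at which (A.6) holds, and normalize $B^\#(p')=1$. Since $A$ is a truncation of $B\Phi_N$, we have $A^\#(p')\le3$. So for complex $p$,

$$|A|+|B|\le4\max(1,|p|/p')^d. \tag{A.7}$$

Let $\Omega=2/\gamma$. The Jacobi matrix with zero diagonal and off-diagonal entries $(c_kc_{k+1})^{-1/2}$, $k<N$, has norm at most $\Omega$. The zeros of $\alpha$ are $i$ times its eigenvalues. By Cramer's rule, $\beta/\alpha$ is a positive combination of functions $p/(p^2+y^2)$ with $|y|\le\Omega$.

In particular $|\alpha|,|\beta|\le|Z|$ for $x>0$. Hence

$$G=\frac{Q}{4Z(1+p/p')^d}$$

is analytic with $|G|\le1$ in the right half plane. By (A.6), $\ln(1/|G(p')|)\le Cm$. For $p>0$, (2.5), (3.2) and (A.7) give

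$$|R_{N,L}/F-1|\le\frac{5(1+p)}{Z|G|}. \tag{A.8}$$

To bound $Z$ from below, let $s$ solve (2.4) with $s_N=s_{N+1}=1$. Then $s_0=Z$ and $s_k\ge s_{k+2}$. By Cauchy-Schwarz, for $1\le k<N$,

$$\frac{s_{k-1}s_k}{s_{k+1}s_{k+2}}=\Big(1+c_kp\frac{s_k}{s_{k+1}}\Big)\Big(1+c_{k+1}p\frac{s_{k+1}}{s_{k+2}}\Big)\ge(1+\gamma p)^2 .$$

Therefore $s_0s_1\ge(1+\gamma p)^{N-1}$. Also $s_1/s_0=D_{N,1}\le2F\le4(1+p)$ by Theorem 1.

Put $t(p)=\gamma^{-1}\ln(1+\gamma p)$, which is at least $\frac14\ln(1+4p)$. Since $(N-1)\gamma=\epsilon\nu'$, (A.8) becomes

$$\ln|R_{N,L}/F-1|\le\ln\frac1{|G|}-\Big(\frac{\epsilon\nu'}2-C\Big)t(p)\qquad(p\ge p_0).$$

It remains to prove

$$\langle\ln(1/|G|)\rangle_p\le Cm\,t(p)\qquad(p\ge p_0). \tag{A.9}$$

Given (A.9) and $\nu'\ge CL$, Markov's inequality bounds the error by $e^{-\nu'/C}\le(Cm/\nu')^m$ outside a fraction $\eta$ of each interval.

**Proof of (A.9).** We use two averaged Harnack inequalities for an analytic function $H$ with $|H|\le1$.

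1. In the right half plane, for $0<p_1\le p$,
$$\langle\ln(1/|H|)\rangle_p\le C\,(p/p_1)\ln(1/|H(p_1)|).$$
2. In the domain $|p|>\varrho$, including infinity, for $p_1\in[2\varrho,4\varrho]$ and $p\ge2\varrho$,
$$\langle\ln(1/|H|)\rangle_p\le C\ln(p/\varrho)\ln(1/|H(p_1)|).$$

Since $\ln(1/|H|)$ is a positive superposition of Poisson kernels and Green functions, it suffices to check these two kinds of function. For Poisson kernels the statements are Harnack's inequality. In case 1, the Green function with pole $\zeta$ is at least $2p_1\operatorname{Re}\zeta/(p_1+|\zeta|)^2$ at $p_1$, and its mean is at most $Cp\operatorname{Re}\zeta/(p+|\zeta|)^2$. In case 2, use the disc variable $\varrho/p$. The corresponding bounds are $(1-|\zeta|)/C$ and $C(1-|\zeta|)\ln(p/\varrho)$.

For $p_0\le p\le4\Omega$ we have $t(p)\ge p/4$, so the first inequality, with $p_1=p'$, gives (A.9). It also supplies a point $p''\in[4\Omega,8\Omega]$ with $\ln(1/|G(p'')|)\le Cm/\gamma$.

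For larger $p$, let $\Lambda=(Z/\alpha)(2\Omega)$ and

$$H=\frac{Q}{8\Lambda\,\alpha\,(p/p')^d}.$$

This function is analytic for $|p|\ge2\Omega$, including infinity. There $|\beta/\alpha|\le\frac53(\beta/\alpha)(2\Omega)$, so $|H|\le1$ by (A.7).

For real $p\ge2\Omega$ we have $2\Omega\Lambda/p\le Z/\alpha\le\Lambda$. Hence $|H|\le2^d|G|$ there, and $|H(p'')|\ge|G(p'')|/8$. The second inequality, with $\varrho=2\Omega$ and $p_1=p''$, now gives

$$\langle\ln(1/|G|)\rangle_p\le\frac{Cm}{\gamma}\ln\frac{\gamma p}{4}+d\ln2\le Cm\,t(p)\qquad(p\ge4\Omega).$$

This proves (A.9) and the theorem. ∎
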